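\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\fa{{\mathfrak a}}
\def\chara{\operatorname{char}}
\def\sgn{\operatorname{sgn}}
\def\depth{\operatorname{depth}}

\begin{document}
\title[Cubic relations among slopes]{When are the relations among slopes generated by cubics?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I_n$ be the ideal of algebraic relations, over a field $K$, among the slopes of the lines joining $n\ge4$ points of the plane. Martin showed that $I_n$ is generated by polynomials of degrees $3,\ldots,n-1$ attached to wheels, and conjectured that the $\binom n4$ cubics among them suffice. We prove this conjecture when $\chara(K)\ne2$. In characteristic $2$ it is false for every $n\ge5$: a minimal system of generators has exactly one member for each set of at least four of the points. It follows that the cubics define a Cohen--Macaulay ring if and only if $\chara(K)\ne2$ or $n=4$.
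\end{abstract}

\maketitle

\section{Introduction}
Fix an integer $n\ge4$, and set $[n]:=\{1,\ldots,n\}$. Given $n$ general points $(x_i,y_i)$ in the plane over a field $K$, the line through the $i$-th and $j$-th points has slope $(y_i-y_j)/(x_i-x_j)$. These $\binom n2$ slopes depend on only $2n-3$ parameters, so they are algebraically dependent. To study their relations, consider the polynomial ring
$$R=K[\,m_{ij}\mid 1\le i<j\le n\,],$$
and write $m_{ji}=m_{ij}$.

A {\it wheel} consists of a vertex $o\in[n]$, called the {\it center}, and a directed cycle $C$ of length at least $3$ in $[n]\setminus\{o\}$, called the {\it rim}. Its {\it vertex set} consists of $o$ and the vertices of $C$. For distinct $i,j\in[n]\setminus\{o\}$, and for a set $D$ of directed edges avoiding $o$, we put
\begin{equation}\label{u}
u_{ij}:=m_{ij}-m_{oi},\qquad u(D):=\prod_{(i\to j)\in D}u_{ij}.
\end{equation}
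Let $\overline D$ be $D$ with all directions reversed. We call
$$\tau_o(C):=u(C)-u(\overline C)$$
a {\it wheel polynomial}. For example, the wheel with center $1$ and rim $2\to3\to4\to2$ gives the cubic
\begin{equation}\label{example}
\begin{split}
&(m_{23}-m_{12})(m_{34}-m_{13})(m_{24}-m_{14})\\
&\qquad-(m_{24}-m_{12})(m_{34}-m_{14})(m_{23}-m_{13}).
\end{split}
\end{equation}
Every wheel polynomial is a relation among the slopes. Indeed, if the $o$-th point is the origin, then the slopes satisfy $x_iu_{ij}=x_ju_{ji}$, and we can multiply these equations around $C$.

Let $I_n\subset R$ be the ideal generated by all wheel polynomials, and $J_n\subset I_n$ the ideal generated by those of degree $3$. Up to sign, there is one such cubic for each $4$-element subset of $[n]$. Martin \cite{M2} proved that $I_n$ is the ideal of {\it all} relations among the slopes, and that $R/I_n$ is Cohen--Macaulay (see Theorem~\ref{Martin} below). Lecture~3 of Haiman's notes \cite{H} is an account of this work. Our subject is the following question.

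\begin{prob}\label{main prob}
When does $I_n=J_n$ hold?
\end{prob}

Martin conjectured that the equality holds for all $n$, and machine verification has been reported for $n\le9$; see \cite{M2} and \cite{E}. Enkosky \cite{E} showed that the two ideals have the same zeros over $\FF_2$. We know of no earlier proof of the conjecture for general $n$, and of no earlier indication that the characteristic matters.

Theorems~\ref{cubics} and \ref{char 2} answer the problem, and give minimal generators of $I_n$ over every field.
\begin{itemize}
\item[(1)] If $\chara(K)\ne2$, then $I_n=J_n$ for all $n$.
\item[(2)] If $\chara(K)=2$, then $I_n$ has exactly $\binom n{k+1}$ minimal generators of degree $k$ for each $3\le k\le n-1$. In particular, $I_n\ne J_n$ for $n\ge5$.
\end{itemize}
So the conjecture is true in characteristic $0$ and in odd characteristic, while in characteristic $2$ no bound on the degrees works for all $n$. In Theorem~\ref{CM}, we deduce that $R/J_n$ is Cohen--Macaulay if and only if $\chara(K)\ne2$ or $n=4$.

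The method resembles that of Yanagawa's work \cite{Y} on Specht ideals. A Specht polynomial of two-rowed shape is a product of differences of pairwise disjoint pairs of variables. In \cite[\S3]{Y}, one variable is taken as the origin, so that Specht polynomials acquire monomial factors. The elements in question are then shown to be unchanged, modulo the ideal already under control, when two entries of a tableau are transposed (\cite[Lemma~3.8]{Y}). Now $\tau_o(C)$ is a difference of two such Specht polynomials in the variables $m_{ij}$. The substitution \eqref{u} takes $m_{oi}$ as the origin at the vertex $i$, and makes both of them monomials. We show that, modulo smaller wheels, $\tau_o(C)$ is unchanged when two consecutive vertices of $C$ are transposed. Since reversing $C$ changes the sign, $2\tau_o(C)$ comes from smaller wheels. The exceptional role of the prime $2$ parallels \cite[Theorem~5.3]{Y}, which concerns the Specht ideals of shape $(n-3,3)$. To prove that no wheel becomes redundant in characteristic $2$, we construct a linear functional that counts subforests of a tree.

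\section{Wheel polynomials and the change of the center}
We assume that $K$ is algebraically closed. This matters only for the geometric statements. Theorems~\ref{cubics} and \ref{char 2} hold over any field, and their proofs do not use the next result.

\begin{thm}[Martin {\cite[Theorem~1.1]{M2}}]\label{Martin}
The ideal $I_n$ is the kernel of the map $R\to K(x_1,y_1,\ldots,x_n,y_n)$ sending $m_{ij}$ to $(y_i-y_j)/(x_i-x_j)$. The ring $R/I_n$ is Cohen--Macaulay of dimension $2n-3$.
\end{thm}

We identify a graph $G$ with its edge set, and write $m(G):=\prod_{ij\in G}m_{ij}$. A {\it tree on $V$} is a tree whose vertex set is exactly $V$. For $V\subset[n]$, let $\fa_V\subset R$ be the ideal generated by the wheel polynomials whose vertex sets are proper subsets of $V$.

\begin{lem}\label{terms}
Let $\tau=\tau_o(C)$ be a wheel polynomial with vertex set $V$.
\begin{itemize}
\item[(1)] Each monomial of $\tau$ is $m(T)$ for some tree $T$ on $V$.
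\item[(2)] The terms of $\tau$ in which $o$ is a leaf add up to
$$\sum_{(s\to t)\in C}(m_{ot}-m_{os})\,m(C\setminus\{st\}).$$
\item[(3)] Let $\pi$ be a set partition of $[n]$, and take an indeterminate $z_B$ for each block $B$. Substitute $z_B$ for $m_{ij}$ if $i,j\in B$, and $1$ for $m_{ij}$ if $i,j$ lie in different blocks. Then $\tau$ becomes $0$.
\end{itemize}
\end{lem}

\begin{proof}
A term in the expansion of $u(C)$ is obtained by joining each vertex of $C$ either to its successor or to $o$. If some vertex is joined to $o$, the result is a tree on $V$. The one remaining term is $m(C)$, and it cancels against the corresponding term of $u(\overline C)$. This proves (1). Keeping the terms in which exactly one vertex is joined to $o$, we get (2).

For (3), let $B$ be the block containing $o$. If all vertices of $C$ lie in $B$, then every factor of $u(C)$ and $u(\overline C)$ becomes $0$. If none lies in $B$, then $u_{ij}$ and $u_{ji}$ take the same value for each edge of $C$. In the remaining case, each of $C$ and $\overline C$ has an edge $s\to t$ with $s\notin B$ and $t\in B$, and $u_{st}$ becomes $1-1=0$.
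\end{proof}

There are $12$ undirected paths on a set $Q=\{a_1,a_2,a_3,a_4\}$. If $T$ is the path $a_{\sigma(1)},a_{\sigma(2)},a_{\sigma(3)},a_{\sigma(4)}$, put $\varepsilon(T):=\sgn(\sigma)$. This is well defined, because the reversal of four letters is an even permutation. Expanding \eqref{example}, we find
\begin{equation}\label{K4}
\tau_{a_1}(a_2\to a_3\to a_4\to a_2)=\sum_T\varepsilon(T)\,m(T).
\end{equation}
The right side is alternating in $a_1,\ldots,a_4$. Hence all wheel polynomials with vertex set $Q$ agree up to sign.

For larger wheels, the center can be moved at the cost of changing the rim. We use a determinantal form of the wheel polynomial; determinants of this kind are the ``tree polynomials'' of \cite{M1}.

\begin{lem}\label{center}
Let $\tau$ be a wheel polynomial with vertex set $V$, and let $o\in V$. Then $\tau$ lies in the ideal generated by the polynomials $\tau_o(D)$, where $D$ runs over the directed cycles in $V\setminus\{o\}$.
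\end{lem}

\begin{proof}
Write $\tau=\tau_z(C)$ and $\#V=k+1$. Let $W$ be the graph formed by $C$ and the $k$ edges joining $z$ to $C$, with an arbitrary orientation. Let $B=(b_{ie})$ be its signed incidence matrix, of size $(k+1)\times2k$, and let $M$ be the diagonal matrix with entries $m_e$ for $e\in W$. For $r\in V$, delete the row $r$ from $B$ to get $B_r$, and set
$$\Delta:=\det\begin{pmatrix}B_r\\ B_rM\end{pmatrix}.$$
The rows of $B$ add up to zero. So a change of $r$ multiplies both blocks on the left by the same matrix in $GL_k(\ZZ)$, and $\Delta$ is independent of $r$.

For each $i\ne r$, subtract $m_{ri}$ times the row $i$ of $B_r$ from the row $i$ of $B_rM$. The lower block becomes the matrix $N_r$ with entries $b_{ie}(m_e-m_{ri})$. Its columns indexed by edges at $r$ are zero. For any other edge $e=ij$, the $(i,e)$ entry is $b_{ie}u_{ij}$, where $u_{ij}$ is formed with center $r$. Thus, for a cycle $D$ of $W$ avoiding $r$, the minor of $N_r$ on the vertices and edges of $D$ is $\pm\tau_r(D)$.

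First take $r=z$. The edges at $z$ give a signed permutation matrix in $B_z$ and zero columns in $N_z$, so $\Delta=\pm\tau$.

Next take $r=o$. By the Laplace expansion, $\Delta$ is an integer combination of maximal minors of $N_o$. A nonzero maximal minor is indexed by a graph with $k$ edges on the $k$ vertices of $V\setminus\{o\}$, and this graph contains a cycle. Expand the minor repeatedly along the rows of vertices of degree $1$. No isolated vertex can appear, as the minor is nonzero. We are left with a nonempty graph having as many edges as vertices and all degrees at least $2$, that is, a disjoint union of cycles. Hence the minor is divisible by some $\tau_o(D)$.
\end{proof}

\section{The generation of $I_n$ by cubics}
This section is devoted to Martin's conjecture.

\begin{thm}\label{cubics}
If $\chara(K)\ne2$, then $I_n=J_n$. Thus the $\binom n4$ cubics \eqref{K4} minimally generate $I_n$.
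\end{thm}

The binomials $u(C)-u(\overline C)$ are those of Kolmogorov's criterion for a reversible Markov chain (\cite[\S1.5]{Ke}). If the $u_{ij}$ were independent variables, none of these binomials would follow from the shorter ones. What helps us here is the presence of cubics which do not involve the center. We first express them in terms of the $u_{ij}$. The two lemmas below hold in every characteristic.

For a tree $T$ and a vertex $r$ of $T$, let $T_r$ denote $T$ with all edges directed toward $r$.

\begin{lem}\label{root}
Let $Q\subset[n]\setminus\{o\}$ have four elements, and let $\kappa=\sum_T\varepsilon(T)m(T)$ be the cubic \eqref{K4} of $Q$. For each $r\in Q$, there is a directed triangle $D$ on $Q\setminus\{r\}$ such that
$$\kappa=\tau_o(D)+\sum_T\varepsilon(T)\,u(T_r).$$
Here $u$ is formed with center $o$.
\end{lem}

\begin{proof}
Direct the triangle $D$ so that $\kappa=\tau_r(D)$. Each factor in the definition of $\tau_r(D)$ can be written in two ways:
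$$m_{st}-m_{sr}=u_{st}-u_{sr}.$$
Expand $\tau_r(D)$ using the left sides, and again using the right sides. In both expansions, a term is a choice of one outgoing edge at each $s\in Q\setminus\{r\}$. A choice containing an edge into $r$ is a directed tree $T_r$. It contributes $\pm m(T)$ to the first expansion, and $\pm u(T_r)$ with the same sign to the second. The other two choices are $D$ and $\overline D$. Together they contribute $0$ to the first expansion and $\tau_o(D)$ to the second.
\end{proof}

\begin{lem}\label{transposition}
Let $o\in V\subset[n]$ with $\#V\ge5$. If $C$ and $C'$ are directed cycles through all vertices of $V\setminus\{o\}$, then
$$\tau_o(C)\equiv\tau_o(C')\pmod{\fa_V}.$$
In particular, $2\tau_o(C)\in\fa_V$.
\end{lem}

\begin{proof}
Any two cyclic orders are connected by transpositions of consecutive vertices. So we may assume that $C$ consists of a path $i\to p\to q\to j$ followed by a directed path $P$ from $j$ to $i$, and that $C'$ consists of $i\to q\to p\to j$ followed by the same $P$. The vertices $i,p,q,j$ are distinct, since $C$ has length at least $4$.

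Let $\kappa=\sum_T\varepsilon(T)m(T)$ be the cubic \eqref{K4} for $(a_1,a_2,a_3,a_4)=(i,p,q,j)$. Both $\kappa$ and the polynomials $\tau_o(D)$ of Lemma~\ref{root} belong to $\fa_V$. Applying that lemma with $r=j$ and with $r=i$, we get
\begin{equation}\label{key}
0\equiv u(P)\kappa-u(\overline P)\kappa\equiv\sum_T\varepsilon(T)\bigl(u(P)u(T_j)-u(\overline P)u(T_i)\bigr)\pmod{\fa_V}.
\end{equation}

Fix $T$, and let $L$ be the directed path from $i$ to $j$ in $T$. The edges of $T$ outside $L$ have the same directions in $T_i$ and $T_j$; denote this set of directed edges by $F$. Then
$$u(P)u(T_j)-u(\overline P)u(T_i)=u(F)\bigl(u(L)u(P)-u(\overline L)u(\overline P)\bigr).$$
If $L$ and $P$ are both single edges, this is $0$. Otherwise $L\cup P$ is a directed cycle of length at least $3$, and the expression equals $u(F)\,\tau_o(L\cup P)$. It belongs to $\fa_V$ unless $L$ passes through both $p$ and $q$.

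Only two paths $T$ remain, namely $i,p,q,j$ and $i,q,p,j$. For them $F$ is empty, and $\varepsilon(T)$ is $+1$ and $-1$ respectively. So \eqref{key} says that $\tau_o(C)-\tau_o(C')\in\fa_V$.

For the last assertion, take $C'=\overline C$ and use $\tau_o(\overline C)=-\tau_o(C)$.
\end{proof}

\noindent{\it The proof of Theorem~\ref{cubics}.}
We show by induction on $\#V$ that every wheel polynomial $\tau$ with vertex set $V$ lies in $J_n$. For $\#V=4$, this is the definition of $J_n$. For $\#V\ge5$, the induction hypothesis gives $\fa_V\subset J_n$, and Lemma~\ref{transposition} gives $2\tau\in\fa_V$. As $2$ is invertible, $\tau\in J_n$.

Cubics with different vertex sets have no monomial in common, so they are linearly independent. This gives the minimality. \qed

\medskip

Allowing vertical lines, we can regard the slopes as points of $\PP^1$. Let $X_n\subset(\PP^1)^{\binom n2}$ be the closure of the set of slope vectors of general configurations, with its reduced structure.

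\begin{cor}
If $\chara(K)\ne2$, then $X_n$ is the scheme-theoretic intersection of the $\binom n4$ inverse images of $X_4$ under the projections given by the $4$-element subsets of $[n]$.
\end{cor}

\begin{proof}
The group $SL_2(K)$ acts on the plane, and hence diagonally on $(\PP^1)^{\binom n2}$. It preserves $X_n$ and each of the inverse images. Since $K$ is infinite, the translates of the chart $\operatorname{Spec}R$ cover $(\PP^1)^{\binom n2}$. On this chart, the assertion follows from Theorems~\ref{Martin} and \ref{cubics}.
\end{proof}

\section{The minimal generators of $I_n$ in characteristic $2$}
Throughout this section, we assume that $\chara(K)=2$.

\begin{thm}\label{char 2}
For each $V\subset[n]$ with $\#V\ge4$, choose any wheel polynomial $\tau_V$ with vertex set $V$. Then the polynomials $\tau_V$ form a minimal system of generators of $I_n$.
\end{thm}

That they generate will follow from what we have already proved.

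\begin{lem}\label{one wheel}
If $\tau$ and $\tau'$ are wheel polynomials with the same vertex set $V$, then $(\tau)+\fa_V=(\tau')+\fa_V$.
\end{lem}

\begin{proof}
For $\#V=4$, use \eqref{K4}. Let $\#V\ge5$, and let $o$ be the center of $\tau'$. Each polynomial $\tau_o(D)$ in Lemma~\ref{center} either belongs to $\fa_V$, or is congruent to $\tau'$ modulo $\fa_V$ by Lemma~\ref{transposition}. Hence $\tau\in(\tau')+\fa_V$. The other inclusion follows by symmetry.
\end{proof}

The main point is that $\tau_V\notin\fa_V$. Fix $V$ with $\#V\ge4$ and two distinct vertices $o,o'\in V$, and set $A:=V\setminus\{o,o'\}$. For a set $X$ of edges on $A$ and $i\in A$, let $\mu_X(i)$ be the smallest vertex in the connected component of $i$ in the graph $(A,X)$. For $i,j\in A$, not necessarily distinct, put
$$\theta_X(i,j):=\begin{cases}1&\text{if $\mu_X(i)<\mu_X(j)$,}\\0&\text{otherwise.}\end{cases}$$
For a tree $T$ on $A$, we define
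$$c(T;i,j):=\sum_{X\subset T}\theta_X(i,j)\in\FF_2\subset K.$$
Part (2) of the next lemma was suggested by Thomason's parity argument for Hamiltonian paths \cite{T}.

\begin{lem}\label{parity}
Let $i,j\in A$.
\begin{itemize}
\item[(1)] For a tree $T$ on $A$, we have $c(T;i,j)+c(T;j,i)=1$ if and only if $T$ is a path whose two ends are $i$ and $j$.
\item[(2)] Let $H$ be a connected graph on $A$ containing exactly one cycle $C$. Then
$$\sum_{st\in C}\bigl(c(H\setminus\{st\};s,j)+c(H\setminus\{st\};t,j)\bigr)=0.$$
The same holds with the last two arguments of $c$ interchanged.
\item[(3)] If $\sum_Tf_T\,m(T)\in I_n$, where $T$ runs over the trees on $A$ and $f_T\in K$, then $\sum_Tf_T\,c(T;i,j)=0$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $L$ be the path from $i$ to $j$ in $T$. The sum counts the subsets $X\subset T$ in which $i$ and $j$ lie in different components, that is, the subsets not containing $L$. Their number is $2^{\#T}-2^{\#T-\#L}$. Since $\#T\ge1$, this is odd exactly when $L=T$.

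(2) The sum equals
$$\sum_{X\subset H}\ \sum_{st\in C\setminus X}\bigl(\theta_X(s,j)+\theta_X(t,j)\bigr).$$
If $st\in X$, then $\theta_X(s,j)=\theta_X(t,j)$. So the inner sum may be taken over all edges of $C$. Then each vertex of $C$ occurs twice, and the inner sum is $0$. The other identity is proved in the same way.

(3) The value $\theta_X(i,j)$ depends only on the partition $\pi$ of $A$ into the components of $(A,X)$. Given $\pi$ and $T$, there is at most one $X\subset T$ with partition $\pi$. It exists if and only if $T$ has exactly $\#B-1$ edges inside each block $B$ of $\pi$. Hence it is enough to show, for each $\pi$, that the $f_T$ add up to $0$ over the trees $T$ with this property.

Extend $\pi$ to $[n]$ by singletons, and apply the substitution of Lemma~\ref{terms}~(3) to $\sum_Tf_T\,m(T)$. The result is $0$, and the sum in question is its coefficient of $\prod_Bz_B^{\#B-1}$.
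\end{proof}

Define a $K$-linear map $\varphi:R\to K$ by
$$\varphi\bigl(m_{oi}\,m_{o'j}\,m(T)\bigr):=c(T;i,j)$$
for $i,j\in A$ and trees $T$ on $A$, and let $\varphi$ vanish on all other monomials. In other words, $\varphi$ is supported on the trees on $V$ in which both $o$ and $o'$ are leaves.

\begin{lem}\label{functional}
We have $\varphi(\fa_V)=0$. On the other hand, $\varphi(\tau)=1$ for each wheel polynomial $\tau$ with center $o$ and vertex set $V$.
\end{lem}

\begin{proof}
Let $\tau$ be a wheel polynomial with vertex set $U\subset V$. By Lemma~\ref{center}, we only have to consider the following three types:
\begin{itemize}
\item[(a)] $U\subset A$;
\item[(b)] $U$ contains exactly one of $o$ and $o'$, and this vertex is the center;
\item[(c)] $U$ contains both $o$ and $o'$, and $o$ is the center.
\end{itemize}
Indeed, the polynomials of these types with $U\ne V$ generate $\fa_V$. For a monomial $w\in R$, we will show that $\varphi(w\tau)=1$ if $U=V$ and $w=1$, and that $\varphi(w\tau)=0$ otherwise.

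The monomials of $\tau$ are trees on $U$ by Lemma~\ref{terms}~(1). So either all monomials of $w\tau$ are trees on $V$, or none is. We may assume the former, and write $w=m(F)$. If $o\in U$ and $F$ has an edge at $o$, then $o$ is not a leaf of any of these trees. If $o\notin U$, then $o$ is a leaf of all of them or of none, according to its degree in $F$. The same remarks apply to $o'$. Moreover, two leaves of a tree on $V$ cannot be adjacent. Hence $\varphi(w\tau)=0$ unless $w$ has the form given below, where $F'$ denotes a set of edges on $A$ and $i,j\in A$.

{\it Type} (a). Here $w=m_{oi}m_{o'j}m(F')$. The polynomial $m(F')\tau\in I_n$ is a linear combination of trees on $A$, so $\varphi(w\tau)=0$ by Lemma~\ref{parity}~(3).

{\it Type} (b). Suppose that the center is $o$. Then $\tau=\tau_o(C)$ for a cycle $C$ in $A$, and $w=m_{o'j}m(F')$. The graph $H:=C\cup F'$ on $A$ is connected, and $C$ is its only cycle. By Lemma~\ref{terms}~(2), the terms of $w\tau$ in which $o$ is a leaf add up to
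$$\sum_{st\in C}(m_{os}+m_{ot})\,m_{o'j}\,m(H\setminus\{st\}).$$
So $\varphi(w\tau)=0$ by Lemma~\ref{parity}~(2). If the center is $o'$, we use the second identity of that statement.

{\it Type} (c). Here $w=m(F')$, and the rim is $o'\to v_1\to\cdots\to v_l\to o'$ with $l\ge2$. Let $T$ be the union of $F'$ and the path $v_1,\ldots,v_l$. It is a tree on $A$. By Lemma~\ref{terms}~(2), the terms of $w\tau$ in which both $o$ and $o'$ are leaves add up to
$$(m_{ov_1}m_{o'v_l}+m_{ov_l}m_{o'v_1})\,m(T).$$
Hence $\varphi(w\tau)=c(T;v_1,v_l)+c(T;v_l,v_1)$. By Lemma~\ref{parity}~(1), this is $1$ if and only if $F'$ is empty, that is, $U=V$ and $w=1$.
\end{proof}

\noindent{\it The proof of Theorem~\ref{char 2}.}
By Lemma~\ref{one wheel} and induction on $\#V$, every wheel polynomial with vertex set $V$ lies in $(\tau_U\mid U\subset V)$. So the $\tau_V$ generate $I_n$.

Suppose that $\tau_V\in(\tau_U\mid U\ne V)$ for some $V$. Set $m_{ij}=0$ for all edges $ij$ not contained in $V$. This fixes $\tau_U$ for $U\subset V$, and it kills all other $\tau_U$ by Lemma~\ref{terms}~(1). Thus $\tau_V\in\fa_V$. By Lemma~\ref{one wheel}, all wheel polynomials with vertex set $V$ then lie in $\fa_V$, contrary to Lemma~\ref{functional}. Hence the $\tau_V$ form an irredundant system of homogeneous generators, and such a system is minimal. \qed

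\section{The Cohen--Macaulay property of $R/J_n$}
We return to arbitrary characteristic.

\begin{thm}\label{CM}
The following conditions are equivalent.
\begin{itemize}
\item[(1)] $\chara(K)\ne2$ or $n=4$.
\item[(2)] $J_n=I_n$.
\item[(3)] $R/J_n$ is reduced.
\item[(4)] $R/J_n$ is Cohen--Macaulay.
\end{itemize}
\end{thm}

\begin{proof}
Theorems~\ref{cubics} and \ref{char 2} show that (1) and (2) are equivalent. By Theorem~\ref{Martin}, (2) implies (3) and (4).

For the converse implications, let $\tau_o(C)$ have vertex set $V$ with $\#V\ge5$. We claim that
\begin{equation}\label{annihilator}
u_{ij}\,\tau_o(C)\in\fa_V\qquad\text{for all distinct $i,j\in V\setminus\{o\}$.}
\end{equation}
By Lemma~\ref{transposition}, we may assume that $i$ and $j$ are not adjacent on $C$. Split $C$ into a path $L$ from $i$ to $j$ and a path $P$ from $j$ to $i$. The cycles $D_1:=L\cup\{j\to i\}$ and $D_2:=P\cup\{i\to j\}$ are shorter than $C$ and have length at least $3$. The claim follows from the identity
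$$u_{ij}\,\tau_o(C)=u(\overline P)\,\tau_o(D_1)+u(L)\,\tau_o(D_2).$$

Since $\tau_o(C)$ lies in the ideal generated by these $u_{ij}$, we have $\tau_o(C)^2\in\fa_V$. Induction on $\#V$ gives $\sqrt{J_n}=I_n$, so (3) implies (2).

The prime ideal $I_n$ contains no nonzero linear form, so each $u_{ij}$ is a unit in $R_{I_n}$. By \eqref{annihilator} and the same induction, $J_nR_{I_n}=I_nR_{I_n}$. Thus $I_n$ is the only minimal prime of $J_n$, and it is also the corresponding primary component. A Cohen--Macaulay ring has no embedded primes, so (4) implies (2).
\end{proof}

\begin{rem}
The case $n=5$ is strikingly close to the Specht ideal of shape $(3,3)$.

Suppose that $\chara(K)\ne2$. By \cite[Theorem~1.1]{M2}, the Hilbert series of $R/I_5$ is
$$\frac{1+3t+6t^2+5t^3}{(1-t)^7}=\frac{1-5t^3+9t^5-5t^6}{(1-t)^{10}}.$$
This ring is Cohen--Macaulay of codimension $3$ and regularity $3$, and $I_5$ is generated by cubics. So its minimal free resolution is
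$$0\to R(-6)^5\to R(-5)^9\to R(-3)^5\to R.$$
These are the Betti numbers recorded in \cite[Remark~5.4]{Y} for the Specht ideal of shape $(3,3)$.

Suppose that $\chara(K)=2$. By Theorem~\ref{char 2} and \eqref{annihilator}, a wheel polynomial of degree $4$ is a nonzero element of $R/J_5$ which is annihilated by all differences of variables. Since $J_5$ is generated by polynomials in these differences, $m_{12}$ is a non-zero divisor on $R/J_5$. Hence $\depth R/J_5=1$, while $\dim R/J_5=7$. This element plays the role of the socle element in the proof of \cite[Theorem~5.3]{Y}.
\end{rem}

We have determined only the first step of the resolution for general $n$, and we leave the next question open.

\begin{prob}
Are the graded Betti numbers of $R/I_n$ the same in all characteristics other than $2$?
\end{prob}

\end{document}
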